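# Quantum gravity, renormalizability and diffeomorphism invariance to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct renormalized trajectories for four-dimensional gravity that leave the Gaussian fixed point and satisfy the Quantum Master Equation exactly at every scale. The construction holds to all orders in $\kappa$ and is non-perturbative in $\hbar$. It rests on the fact that the linearised scalar curvature, like the conformal factor, propagates with the wrong sign, but is also BRST exact. Every solution of the usual effective field theory yields such a trajectory, with the same on-shell amplitudes. The same method gives trajectories in Morris's Hilbert space $\mathfrak L$ that recover any given solution at the boundary of $\mathfrak L$, again to all orders. Previously, diffeomorphism invariance had been obtained only in this boundary limit, and only to second order. The price is that the interactions are non-polynomial also in derivatives of the metric.

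## 1 Introduction and review

Expanded around flat space in $\kappa=\sqrt{32\pi G}$, the Einstein–Hilbert action generates only irrelevant interactions, and new couplings are needed as the expansion proceeds [1]. In terms of the Wilsonian renormalization group (RG), the usual perturbative solution does not emerge from the Gaussian fixed point as the cutoff $\Lambda$ is lowered from infinity.

Morris pointed out that the conformal factor instability changes the list of relevant operators [2]. The conformal factor $\varphi$ has a wrong-sign propagator. Its regularised value at coincident points is $-\Omega_\Lambda=-\Lambda^2/2a^2$, where $a$ depends on the cutoff function. The eigenoperators are then

$$\delta^{(n)}_\Lambda(\varphi)=\frac{\partial^n}{\partial\varphi^n}\,\frac{e^{-\varphi^2/2\Omega_\Lambda}}{\sqrt{2\pi\Omega_\Lambda}}\,, \tag{1.1}$$

with dimension $-1-n$. They span the space $\mathfrak L_-$ of functions square integrable under $e^{\varphi^2/2\Omega_\Lambda}$. Write an interaction as $\sum_\sigma f^\sigma_\Lambda(\varphi)\,\sigma$, where the $\sigma$ are monomials in the other fields and in derivatives. It lies in $\mathfrak L$ if each coefficient function $f^\sigma_\Lambda$ lies in $\mathfrak L_-$.

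Ref. [3] combined this structure with the Quantum Master Equation (QME) and reached two conclusions at first order in $\kappa$. Inside $\mathfrak L$ the BRST cohomology is trivial. Diffeomorphism invariance nevertheless returns when the scale $\Lambda_p$ on which the coefficient functions decay is sent to infinity. This limit was characterised in ref. [4] and extended to second order in refs. [5,6]. We know of no construction beyond second order, nor of one in which the QME holds along the trajectory.

Our starting point is that $\varphi$ is not the only wrong-sign amplitude. The $\Box^k\varphi$ have the same property, and so do the gauge invariant $\Box^kR^{(1)}$, where $R^{(1)}$ is the linearised scalar curvature. Each has its own tower (1.1).

Let $\check S$ be any *standard solution*, meaning an order-by-order polynomial solution of the flow equation and the QME. A *renormalized trajectory* is a solution of the flow equation whose dimensionless vertices all vanish as $\Lambda\to\infty$. (Precise definitions are in sec. 2.2.) Fix a scale $\mu>0$ and put $T=\ln(\Lambda/\mu)$. We prove the following.

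**A.** The Einstein cubic vertex is quantum BRST cohomologous to a strictly local operator that is a convergent sum of relevant eigenoperators of the amplitude $R^{(1)}$.

**B.** For every $\check S$ there is a renormalized trajectory $S$, defined to all orders in $\kappa$ and for all $\Lambda>0$, that satisfies the QME exactly. At each order, its vertices are bounded by $\exp[-\frac49T^3+O(T^2)]$ as $\Lambda\to\infty$. It can be chosen so that, for $\Lambda\le\mu$, $S=\check S$ on all configurations with $R^{(1)}=0$.

**C.** For every $\check S$ and $\Lambda_p>0$ there is a renormalized trajectory, defined to all orders for $\Lambda\ge\mu$, that lies in $\mathfrak L$ for $\Lambda>\max(\mu,a\Lambda_p)$. The norms of its coefficient functions vanish faster than any power of $\Lambda$. Its $n$th order term extends to all $\Lambda>0$ when $\Lambda_p^2>4n\Lambda_*^2$, where $\Lambda_*$ is a fixed multiple of $\mu$. As $\Lambda_p\to\infty$, this term equals $\check S_n+O(\Lambda_p^{-2})$.

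Result C carries the boundary limit of ref. [3] to all orders. Results A and B remove the need for that limit. They do not conflict with the triviality result of ref. [3], since their interactions lie outside $\mathfrak L$. In both B and C we go beyond finite sums of monomials $\sigma$, in a way discussed in sec. 6.3.

In sec. 2 we set out the equations, and in sec. 3 we prove A. In sec. 4 we promote $\kappa$ to a differential form. In sec. 5 we use this to write the trajectories in closed form and to bound their vertices. Sec. 6 completes the proofs of B and C, and secs. 7 and 8 discuss the consequences.

## 2 The QME and the Wilsonian RG

### 2.1 The equations in linear form

We follow ref. [3], working on Euclidean $\mathbb R^4$ in Feynman–De Donder gauge with $\hbar=1$. In the minimal gauge invariant basis the variables are $\Phi=(H_{\mu\nu},c_\mu,H^*_{\mu\nu},c^*_\mu)$. They have dimensions $(1,1,2,2)$ and ghost numbers $(0,1,-1,-2)$, and $\varphi=\frac12H_{\mu\mu}$. The free classical BRST charge, including its Koszul–Tate part, acts as

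$$QH_{\mu\nu}=2\partial_{(\mu}c_{\nu)}\,,\quad Qc_\mu=0\,,\quad QH^*_{\mu\nu}=-2G^{(1)}_{\mu\nu}\,,\quad Qc^*_\nu=-2\partial_\mu H^*_{\mu\nu}\,. \tag{2.1}$$

Here $G^{(1)}_{\mu\nu}$ is the linearised Einstein tensor, with trace $R^{(1)}=\partial_\alpha\partial_\beta H_{\alpha\beta}-2\Box\varphi$.

The antighost enters interactions only through a shift of $H^*$ [4]. There are thus two propagators $\triangle^{AB}$. One is

$$\langle H_{\mu\nu}(p)H_{\alpha\beta}(-p)\rangle=\frac{\delta_{\mu(\alpha}\delta_{\beta)\nu}-\frac12\delta_{\mu\nu}\delta_{\alpha\beta}}{p^2}\,. \tag{2.2}$$

The other, $\langle c\,H^*\rangle$, is a linear function of $p$ divided by $p^2$. The cutoff is $C^\Lambda=C(p^2/\Lambda^2)$. We take $C$ smooth, non-increasing and compactly supported on $[0,\infty)$, with $C(0)=1$.

Let $S$ be the interaction part of the Wilsonian action. Define the contraction operator $\mathcal N_\Lambda=\frac12(C^\Lambda\triangle)^{AB}\partial_B\partial_A$. Polchinski's equation [7] then reads

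$$\partial_\Lambda e^{-S}=-(\partial_\Lambda\mathcal N_\Lambda)\,e^{-S}\,. \tag{2.3}$$

With the regularised antibracket and measure operator $\Delta$ of ref. [3], and $s_0=Q-\Delta$, the QME is

$$s_0\,e^{-S}=0\quad\Longleftrightarrow\quad s_0S+\tfrac12(S,S)=0\,. \tag{2.4}$$

The operator $s_0$ is nilpotent and is a derivation of the antibracket. By sec. 2.6 of ref. [3], it maps solutions of the linearised flow to solutions. This says that $\partial_\Lambda\Delta=[\partial_\Lambda\mathcal N_\Lambda,Q]$. Both sides are linear in the cutoff function, so

$$\Delta=[\mathcal N_\Lambda,Q]\,,\qquad s_0\,e^{-\mathcal N_\Lambda}=e^{-\mathcal N_\Lambda}Q\,. \tag{2.5}$$

### 2.2 Standard solutions and renormalized trajectories

Call a Euclidean invariant polynomial functional *regular* if its vertices are smooth in the momenta, with each derivative bounded by a polynomial. A standard solution is a formal series $\check S=\sum_{n\ge1}\kappa^n\check S_n$ of regular polynomials of ghost number zero that solves (2.3) and (2.4) for $\Lambda>0$.

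These are the solutions that the effective field theory provides. Their construction uses the local BRST cohomology [8,9], and in particular the absence of anomalies in four-dimensional pure gravity [10]. We take one as given, with arbitrary values for the higher curvature couplings. Nothing below depends on how it was obtained.

A renormalized trajectory is a solution $S=\sum_{n\ge1}\kappa^nS_n$ of (2.3) with two properties. Its vertices are smooth in the momenta, so that it has a derivative expansion. In dimensionless variables, every vertex of every $S_n$ tends to zero as $\Lambda\to\infty$, together with all its momentum derivatives, uniformly for bounded $p/\Lambda$.

## 3 The gauge invariant conformal mode

### 3.1 Propagators and eigenoperators

Put $r=R^{(1)}$ and $r^*=-\frac12H^*_{\mu\mu}$. From (2.1),

$$Qr^*=r\,,\qquad Qr=0\,. \tag{3.1}$$

In momentum space $r=(p^2\delta_{\alpha\beta}-p_\alpha p_\beta)H_{\alpha\beta}$, so (2.2) gives

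$$\langle r\,H_{\alpha\beta}\rangle=-\tfrac12\delta_{\alpha\beta}-\frac{p_\alpha p_\beta}{p^2}\,,\qquad \langle r\,r\rangle=-\tfrac32p^2\,. \tag{3.2}$$

The antifield $r^*$ contracts only with $c$.

On functions of $r$ we thus have $-\mathcal N_\Lambda=\frac12\Omega^r_\Lambda\partial_r^2$, where $\Omega^r_\Lambda=\frac32\int_p p^2C^\Lambda\propto\Lambda^6$ and $\int_p=\int d^4p/(2\pi)^4$. This is the equation satisfied by functions of $\varphi$, with $\Omega_\Lambda$ replaced by $\Omega^r_\Lambda$. The analysis of ref. [2] therefore supplies a tower $\delta^{(n)}_\Lambda(r)$, which spans the functions square integrable under $e^{r^2/2\Omega^r_\Lambda}$.

Now choose $r$ as one linear coordinate on the space of fields and their derivatives at a point, and let $\sigma$ be a monomial of dimension $d_\sigma$ in the others. Then

$$e^{-\mathcal N_\Lambda}\int\!d^4x\;\delta^{(n)}(r)\,\sigma \tag{3.3}$$

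is an eigenoperator of dimension $d_\sigma-3(n+1)$. It consists of the top term $\delta^{(n)}_\Lambda(r)\sigma$ and finitely many tadpole corrections.

### 3.2 BRST cohomology with only relevant couplings

Let $\int L^{(4)}$ be the classical Einstein cubic vertex, including its antifield terms. It has dimension five, and is $Q$-closed but not exact [11]. Take the exterior derivative $d$ to anticommute with $Q$. The algebraic Poincaré lemma completes the four-form $L^{(4)}$ to a sum of local forms $\mathbf L=L^{(4)}+\dots+L^{(0)}$, with coefficients of dimension five, such that $(Q+d)\mathbf L=0$.

For a constant $v>0$ of dimension three, set $\beta_v=rr^*/v^2$ and

$$\mathcal O_v=\int e^{-(Q+d)\beta_v}\,\mathbf L=\int e^{-r^2/v^2}\,e^{-d\beta_v}\,\mathbf L\,, \tag{3.4}$$

where the integral picks out the four-form. Since $(Q+d)^2=0$, we have $Q\mathcal O_v=0$. Moreover

$$\int L^{(4)}-\mathcal O_v=Q\int\!\int_0^1\!d\tau\;\beta_v\,e^{-\tau(Q+d)\beta_v}\,\mathbf L\,. \tag{3.5}$$

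Each term in $\mathcal O_v$ has the form $v^{-2m}r^je^{-r^2/v^2}\sigma$, with $0\le m\le4$. The coefficient of $\delta^{(n)}(r)$ in $r^je^{-r^2/v^2}$ is $(-1)^n/n!$ times its $n$th moment. This vanishes unless $n+j$ is even, and is then proportional to $v^{n+j+1}$.

Every eigenoperator in $e^{-\mathcal N_\Lambda}\mathcal O_v$ therefore comes with a power $v^\ell$, where $\ell=n+j+1-2m$ is odd and at least $-7$. By dimensions, that eigenoperator has dimension $5-3\ell$. It is relevant precisely when $\ell\ge1$.

Choose five distinct positive $v_i$, and coefficients $z_i$ such that

$$\sum_iz_i=1\,,\qquad\sum_iz_iv_i^{\ell}=0\quad(\ell=-1,-3,-5,-7)\,. \tag{3.6}$$

The matrix of this system is non-singular, by Descartes' rule of signs. Then

$$S_1=e^{-\mathcal N_\Lambda}\sum_iz_i\,\mathcal O_{v_i} \tag{3.7}$$

contains only relevant eigenoperators. Its coefficient functions are polynomials times Gaussians of variance $\Omega^r_\Lambda+v_i^2/2$. The sum over eigenoperators thus converges in the Hilbert space once $2\Omega^r_\Lambda>\max_i v_i^2$.

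By (2.5) we have $s_0S_1=0$. By (3.5), $S_1$ differs from the standard representative $e^{-\mathcal N_\Lambda}\int L^{(4)}$ by an $s_0$-exact term. This proves A.

The class is non-trivial, provided that generators are required to be smooth in the fields in the physical limit $\Lambda\to0$. Indeed $Q$ preserves the degree in the fields, and the cubic term of $\sum_i z_i\mathcal O_{v_i}$ is the Einstein vertex. Some such requirement is needed, because $Q(r^*/r)=1$.

## 4 Local couplings

At higher orders we want to multiply $\kappa$ itself by a factor like the one in (3.4). This requires a version of $\check S$ with a position dependent coupling that still obeys a master equation.

Let $g=\sum_{m=0}^4g_{(m)}$ be a non-propagating background, where $g_{(m)}$ is an $m$-form of ghost number $-m$. Let $D$ be the odd derivation on functionals defined by $Dg=-dg$. We will find regular polynomials $\check S_n[\Phi;g]$, of degree $n$ in $g$ and ghost number zero, whose sum solves (2.3) and

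$$(s_0+D)\,e^{-\check S[\Phi;g]}=0\,, \tag{4.1}$$

and which reduces to $\check S$ when $g=\kappa$. Terms that depend only on $g$ are kept.

Work first at $\Lambda=\mu$. At order $n$, (4.1) is

$$(s_0+D)\check S_n=-J_n\,,\qquad J_n=\tfrac12\sum_{j=1}^{n-1}(\check S_j,\check S_{n-j})\,. \tag{4.2}$$

If the lower orders have been solved, the Jacobi identity gives $(s_0+D)J_n=0$. Grade by the total form degree $P$ of the factors of $g$, so that $0\le P\le4n$. The operator $s_0$ preserves $P$, while $D$ lowers it by one. Then (4.2) becomes

$$D\check S_n^{(P+1)}=Y^{(P)}\,,\qquad Y^{(P)}=-s_0\check S_n^{(P)}-J_n^{(P)}\,. \tag{4.3}$$

Consider a vertex with $l\ge1$ legs $\Phi$. As variables use the momenta $q=(q_1,\dots,q_n)\in\mathbb R^{4n}$ of the $g$ legs, and $\hat p_b=p_b+\frac1l\sum_iq_i$ for the $\Phi$ legs. Momentum conservation is $\sum_b\hat p_b=0$, which leaves $q$ unconstrained.

The form indices of the $g$ legs make the vertex a $P$-form $V$ on $q$-space. Up to a constant factor, $D$ acts as contraction $\iota$ with the radial vector field $q\cdot\partial_q$. Define

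$$hV=\int_0^1\frac{dy}{y}\;m_y^*\,d_qV\,,\qquad m_y(q)=yq\,. \tag{4.4}$$

Cartan's formula gives $\iota hV=V$ in two cases: when $P\ge1$ and $\iota V=0$, and when $P=0$ and $V$ vanishes at $q=0$. The map $h$ preserves regularity, Euclidean invariance and the permutation symmetries.

For $\check S_n^{(0)}$ take the vertices of the given $\check S_n$, as functions of $\hat p$ that are independent of $q$. Now $Y^{(P)}$ has ghost number one, while the components of $g$ have non-positive ghost number. Every vertex of $Y^{(P)}$ therefore has at least one $\Phi$ leg, and $h$ applies to it.

For $P=0$, $Y^{(0)}$ vanishes at $q=0$ because $\check S$ satisfies the QME. For $P\ge1$, the previous step of (4.3) gives

$$DY^{(P)}=s_0Y^{(P-1)}-DJ_n^{(P)}=-s_0J_n^{(P-1)}-DJ_n^{(P)}=0\,. \tag{4.5}$$

Thus $h$ solves (4.3) for each $P$ in turn. At $P=4n$ we have $hY^{(4n)}=0$, so $Y^{(4n)}=0$ and the process ends.

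For other values of $\Lambda$, set $e^{-\check S_\Lambda}=e^{\mathcal N_\mu-\mathcal N_\Lambda}e^{-\check S_\mu}$. This solves (2.3), and it preserves (4.1) by (2.5). Each $\check S_n$ is a finite sum of connected graphs with propagator $(C^\mu-C^\Lambda)\triangle$, which is smooth and compactly supported. So $\check S_n$ is regular. For $\Lambda\ge\mu$, each derivative of each of its vertices is bounded by a polynomial in $\Lambda$ and the momenta.

## 5 Renormalized interactions to all orders

### 5.1 The dressed action

A Gaussian in finitely many wrong-sign amplitudes gains a fixed power of $\Lambda$, whereas higher orders in $\kappa$ cost ever larger powers. This suggests using infinitely many amplitudes. We treat two cases together, each specified by a field $\psi$, a constant $v$, and a momentum weight $w_\Lambda$.

*Case $R$.* Here $\psi=\rho(-\Box/\mu^2)\,r$ and $\psi^*=\rho(-\Box/\mu^2)\,r^*$. The function $\rho$ is real and smooth, with $\rho(0)=0$ and $\rho(u)=u$ for large $u$. We take any $v>0$ of dimension three, and $w_\Lambda=C^\Lambda$.

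*Case $\varphi$.* Here $\psi=\varphi$, $v=\Lambda_p$ and $w_\Lambda=C^\Lambda-C^\mu$. Until sec. 6.2 we assume $\Lambda\ge\mu$ in this case.

In both cases define

$$\psi_k=\frac{e^{-k^2}}{v}\Big(\frac{\Box}{\mu^2}\Big)^{\!k}\psi\,,\qquad\Theta=\exp\Big(-\sum_{k\ge0}\psi_k^2\Big)\,. \tag{5.1}$$

The sum converges for bounded fields with compact support in momentum space, which is all we need. In case $\varphi$ put $\mathbf\Theta=\Theta$. In case $R$ define $\psi_k^*$ in the same way as $\psi_k$, and put

$$\mathbf\Theta=e^{-(Q+d)\beta}=\Theta\,e^{-d\beta}\,,\qquad\beta=\sum_{k\ge0}\psi_k\psi_k^*\,. \tag{5.2}$$

Introduce a second copy $\Phi'$ of the fields. Let $\mathcal M=\mathcal M'+\mathcal M^\times$ be the contraction operator with propagator $w_\Lambda\triangle$, where $\mathcal M'$ joins $\Phi'$ to $\Phi'$ and $\mathcal M^\times$ joins $\Phi'$ to $\Phi$. Our action is

$$e^{-S_\Lambda[\Phi;\chi]}=e^{-\mathcal M}\,e^{-\check S_\Lambda[\Phi;\,\chi\mathbf\Theta[\Phi']]}\,\Big|_{\Phi'=\Phi}\,. \tag{5.3}$$

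Here $\chi$ is a compactly supported background of the same type as $g$. It serves only to keep the volume finite, and we expand in powers of it. The bounds below show that the kernels of $S$ are integrable over relative positions, so that we may finally set $\chi=\kappa$.

At each order in $\chi$, the series for $e^{-\mathcal M^\times}$ terminates, because each application removes a leg from a polynomial in $\Phi$. The operator $\mathcal M'$ acts only through $\psi$, which has a wrong-sign propagator. Hence $e^{-\mathcal M'}$ is the average $\mathbb E$ over shifts $\psi\mapsto\psi+\zeta$ by a real Gaussian field $\zeta$, with covariance

$$\Gamma=\tfrac32p^2\rho^2C^\Lambda\quad(\text{case }R)\,,\qquad\Gamma=\frac{C^\Lambda-C^\mu}{p^2}\quad(\text{case }\varphi)\,. \tag{5.4}$$

This average sums the loops to all orders in $\hbar$. By (3.2) and the conditions $\rho(0)=0$ and $C(0)=1$, every propagator in $\mathcal M$ is smooth and compactly supported.

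Differentiating (5.3) with respect to $\Lambda$ produces $-\partial_\Lambda\mathcal M$, together with $-\partial_\Lambda\mathcal N_\Lambda$ acting on the first copy. By the Leibniz rule, their sum is $-\partial_\Lambda\mathcal N_\Lambda$ acting after $\Phi'$ has been set to $\Phi$. So $S$ solves the flow equation (2.3).

### 5.2 Bounds on the vertices

Fix an order $n$ and a vertex, with external momenta $|p_b|\le N\Lambda$. In case $\varphi$ we expand around a constant background $\varphi=\phi$. In case $R$ we set $\phi=0$.

Call a quantity *moderate* if, for $\Lambda\ge\mu$, it is bounded by $e^{B(1+T^2)}$. Here and below, $B$ denotes a constant that is independent of $\Lambda$, $\phi$ and all positions. Powers of $\Lambda$ are moderate, as are finite sums and products of moderate quantities.

*Kernels.* Divide a vertex of $\check S_j[\Phi;g]$ by a high power of $1+|p|^2/\mu^2$, where $p$ collects its independent momenta, and Fourier transform. By sec. 4, for any $M$ this expresses its kernel as a finite sum of derivatives of functions $W$ of the relative positions, with $\int|W|(1+\mu|x|)^M$ moderate. We move these derivatives onto the fields and the factors of $\chi\mathbf\Theta$.

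*Connected parts.* Taking the logarithm of (5.3) gives $S_n$ as a finite sum of connected parts of $e^{-\mathcal M}F_1\cdots F_m$. Each $F_i$ is a term of $\check S$, and together they contain $n$ factors of $\mathbf\Theta$. Give each $F_i$ its own copy of the fields, and write $\mathcal M=\sum_{i\le j}\mathcal M_{ij}$. The tree formula [12] states that the connected part is

$$\sum_{\mathcal T}\int_{[0,1]^{m-1}}\!dt\;\exp\Big(-\sum_{i\le j}t_{ij}\mathcal M_{ij}\Big)\prod_{(ij)\in\mathcal T}(-\mathcal M_{ij})\;F_1\cdots F_m\,. \tag{5.5}$$

The sum is over trees on $\{1,\dots,m\}$, with one parameter for each edge. For $i\neq j$, $t_{ij}$ is the smallest parameter on the path from $i$ to $j$, and $t_{ii}=1$.

The matrix $t_{ij}$ is positive semi-definite [12]. The exponential therefore still consists of finitely many explicit $\mathcal M^\times$ lines and a Gaussian average. In that average, each copy of $\zeta$ has the covariance (5.4).

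*Lines.* In momentum space $\psi_k=\lambda_k(p)\psi$, where $\lambda_k=v^{-1}e^{-k^2}(-p^2/\mu^2)^k$. Completing the square in $k$ shows that

$$\sum_k\,\sup_{|p|\le N\Lambda}|\partial_p^\alpha\lambda_k(p)|\quad\text{is moderate} \tag{5.6}$$

for all $\alpha$ and $N$. Take any line of $\mathcal M$, with a fixed number of spacetime derivatives, and sum its absolute value over the labels $k$ at its ends. Its Fourier transform is smooth and supported in a ball of radius $O(\Lambda)$. By (5.6), the line thus has a moderate supremum, and a moderate integral against $(1+\mu|x|)^M$.

*The average.* Any spacetime or functional derivative of $\mathbf\Theta$ is $\Theta$ times a polynomial in derivatives of the $\psi_k$ and $\psi_k^*$, with summed labels $k$. Every integrand in (5.5) is therefore a product of kernels $W$, explicit lines, external plane waves, and a factor

$$\mathbb E\big[\mathcal P\;\Theta(x_1)\cdots\Theta(x_n)\big]\,, \tag{5.7}$$

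where $\mathcal P$ is a polynomial of fixed degree in $\phi$ and the $\partial^\gamma\zeta_k$.

We bound each sum over labels by the product of the $\ell^1$ norms of its factors. By Minkowski's inequality and (5.6), every moment of $\sum_k|\partial^\gamma\zeta_k|$ is moderate. Since $0<\Theta\le1$, we may discard all but one factor of $\Theta$. For any $\nu>1$, Hölder's inequality then bounds (5.7), after the label sums, by a moderate quantity times $(1+|\phi|/\mu)^B(\mathbb E\,\Theta^\nu)^{1/\nu}$. This bound is uniform in the positions.

*Integration.* Fix one position. The kernels and the tree lines connect all the others to it. Momentum derivatives either act on the symbols of the external legs, which is covered by (5.6), or insert powers of the relative positions. The weights $(1+\mu|x|)^M$ absorb the latter. Integrating along the tree gives

$$\big|\partial_p^\alpha S_n(\phi;p)\big|\le e^{B(1+T^2)}\,(1+|\phi|/\mu)^B\,(\mathbb E\,\Theta^\nu)^{1/\nu}\,. \tag{5.8}$$

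We have not used conservation of the external momenta. So (5.8) also bounds the vertices of the Lagrangian density based at the fixed position.

In case $R$, the same steps give finite bounds for $\Lambda<\mu$, uniformly on compact intervals of positive $\Lambda$. In both cases they apply equally with $\partial_\Lambda\mathcal M$ inserted, which justifies the differentiation in sec. 5.1.

### 5.3 The ultraviolet limit

At a single point, the $\zeta_k$ have the positive, trace class covariance $A_{kl}=\int_p\lambda_k\lambda_l\Gamma$. The background shifts only $\psi_0$, by $\phi/v$. The Gaussian integral is thus

$$\mathbb E\,\Theta^\nu=\det(1+2\nu A)^{-1/2}\exp\Big(-\frac{\nu\phi^2}{v^2}\big[(1+2\nu A)^{-1}\big]_{00}\Big)\,. \tag{5.9}$$

Choose $0<u_1<u_2$ such that $C\ge\frac12$ on $[u_1,u_2]$, and let $u=p^2/\Lambda^2$. On this interval the measure $v^{-2}\Gamma\,d^4p/(2\pi)^4$, integrated over angles, grows as a positive power of $\Lambda$. For large $\Lambda$ it therefore exceeds $du$. As quadratic forms we then have

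$$A\;\ge\;\Big(\xi_k\,\xi_l\int_{u_1}^{u_2}\!du\;u^{k+l}\Big)_{kl}\,,\qquad\xi_k=(-1)^ke^{2kT-k^2}\,. \tag{5.10}$$

By interlacing of eigenvalues, $\det(1+2\nu A)$ is at least the determinant of the block of $A$ with $k,l\le k_*$, for any $k_*$. The corresponding determinant of the moments in (5.10) is the product of the squared norms of the monic Legendre polynomials on $[u_1,u_2]$. These squared norms are

$$h_k=\frac{(u_2-u_1)^{2k+1}}{(2k+1)\binom{2k}{k}^2}\;\ge\;e^{-B(k+1)}\,. \tag{5.11}$$

Taking $k_*=\lfloor T\rfloor$, we obtain

$$\ln\det(1+2\nu A)\ge\sum_{k=0}^{k_*}\big(4kT-2k^2+\ln h_k\big)\ge\tfrac43T^3-O(T^2)\,. \tag{5.12}$$

With $\nu=\frac32$, equations (5.8), (5.9) and (5.12) give

$$\sup_{|p_b|\le N\Lambda}\big|\partial_p^\alpha S_n(0;p)\big|\le\exp\big[-\tfrac49T^3+O(T^2)\big]\,. \tag{5.13}$$

This vanishes faster than any power of $\Lambda$, so converting to dimensionless variables makes no difference. We have shown that in both cases (5.3) is a renormalized trajectory, to all orders in $\kappa$.

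## 6 Diffeomorphism invariance

### 6.1 Exact invariance along the trajectory

Consider case $R$. Let $Q$ and $\Delta$ act on the first copy of the fields, $Q'$ on the second, and $D_\chi$ on $\chi$. From (5.2),

$$(Q'+D_\chi)(\chi\mathbf\Theta)=-d(\chi\mathbf\Theta)\,. \tag{6.1}$$

Thus $Q'+D_\chi$ acts on $\chi\mathbf\Theta$ as $D$ acts on $g$. By the chain rule and (4.1), the functional $Z=e^{-\check S[\Phi;\chi\mathbf\Theta[\Phi']]}$ satisfies

$$(Q+Q'-\Delta+D_\chi)\,Z=0\,. \tag{6.2}$$

By (2.5) and the Leibniz rule, applying $s_0$ after setting $\Phi'=\Phi$ is the same as applying

$$\hat s=Q+Q'-\Delta-[\mathcal M,Q+Q'] \tag{6.3}$$

beforehand. The commutator is a constant coefficient operator, and so commutes with $\mathcal M$. Therefore

$$\hat s\,e^{-\mathcal M}=e^{-\mathcal M}(Q+Q'-\Delta)\,. \tag{6.4}$$

For the $\mathcal M'$ part, this identity is Gaussian integration by parts. Together, (6.2) and (6.4) give $(s_0+D_\chi)e^{-S}=0$. When $\chi=\kappa$ the $D_\chi$ term drops out, leaving the QME at every $\Lambda>0$.

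To identify the physical content, choose $\rho$ to vanish on the support of $C$. For $\Lambda\le\mu$ every line of $\mathcal M$ then vanishes, so that

$$S_\Lambda[\Phi]=\check S_\Lambda\big[\Phi;\kappa\mathbf\Theta[\Phi]\big]\,. \tag{6.5}$$

If $R^{(1)}=0$ then $\mathbf\Theta=1$, and $S_\Lambda=\check S_\Lambda$. In particular, all vertices with transverse traceless gravitons agree, at all momenta. They agree all the way to $\Lambda\to0$, where they become the amputated connected amplitudes. This completes the proof of B.

One may prefer $\rho(u)=u$, for which $\mathbf\Theta(x)$ depends only on derivatives of the fields at $x$. For any $\rho$, the actions $S$ and $\check S$ are related by a canonical transformation. To see this, introduce $\tau\in[0,1]$ with exterior derivative $d_\tau$, and replace $\mathbf\Theta$ by $\exp[-(Q+d+d_\tau)(\tau\beta)]$. The argument above now gives $(s_0+d_\tau)e^{-S}=0$. Writing $S=S^\tau+d\tau\,K^\tau$, the $d\tau$ component is

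$$\partial_\tau S^\tau=s_0K^\tau+(S^\tau,K^\tau)\,. \tag{6.6}$$

This is a family of quantum canonical transformations from $\check S$, at $\tau=0$, to our trajectory, at $\tau=1$. By sec. 5.2, $K^\tau$ has smooth vertices. It remains smooth when $\mathcal M$ is switched off, so no singular generator of the kind $r^*/r$ is involved.

### 6.2 Recovering invariance at the boundary of $\mathfrak L$

Now consider case $\varphi$. The coefficient functions $f^\sigma_\Lambda(\phi)$ are the Taylor coefficients at $p=0$ of the vertices of the Lagrangian density, so they obey (5.8).

By the Cauchy–Schwarz inequality, $[(1+2\nu A)^{-1}]_{00}\ge1/(1+2\nu A_{00})$. Since $A_{00}=(\Omega_\Lambda-\Omega_\mu)/\Lambda_p^2$, (5.9) gives

$$|f^\sigma_\Lambda(\phi)|\le\frac{e^{B(1+T^2)}(1+|\phi|/\mu)^B}{\det(1+2\nu A)^{1/2\nu}}\;\exp\Big(-\frac{\phi^2}{\Lambda_p^2+2\nu(\Omega_\Lambda-\Omega_\mu)}\Big)\,. \tag{6.7}$$

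This is square integrable under $e^{\phi^2/2\Omega_\Lambda}$ if

$$\Lambda_p^2+2\nu(\Omega_\Lambda-\Omega_\mu)<4\Omega_\Lambda\,. \tag{6.8}$$

For $\Lambda>a\Lambda_p$ we have $\Lambda_p^2<2\Omega_\Lambda$, so (6.8) holds with $\nu$ close to one. Hence $S_n\in\mathfrak L$.

For large $\Lambda$, (6.8) holds with $\nu=\frac32$, with a margin proportional to $\Omega_\Lambda$. The $\phi$ integral then contributes only a power of $\Lambda$. By (5.12), the norm of $f^\sigma_\Lambda$ vanishes faster than any power. So does each coefficient in its expansion over the orthogonal functions (1.1).

For $\Lambda<\mu$ the covariance in (5.4) is negative. We then define $e^{-\mathcal M'}$ as the average over $\psi\mapsto\psi+i\zeta$, where $\zeta$ has covariance $|\Gamma|\le C^\mu/p^2$. Now $|\Theta|\le e^{\sum_k\zeta_k^2}$, and the covariance $A$ of the $\zeta_k$ satisfies

$$\operatorname{tr}A\le\frac{\Lambda_*^2}{\Lambda_p^2}\,,\qquad\Lambda_*^2=\sum_ke^{-2k^2}\int_p\Big(\frac{p^2}{\mu^2}\Big)^{2k}\frac{C^\mu}{p^2}\,. \tag{6.9}$$

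Hölder's inequality gives

$$\mathbb E\,|\Theta(x_1)\cdots\Theta(x_n)|^2\le\det(1-4nA)^{-1/2}\,, \tag{6.10}$$

which is finite when $\Lambda_p^2>4n\Lambda_*^2$. Using Cauchy–Schwarz and (6.10) to bound (5.7), the remaining steps of sec. 5.2 go through. Thus $S_n$ exists, and solves the flow equation, for all $\Lambda>0$.

Finally let $\Lambda_p\to\infty$ at fixed $\Lambda$. Every derivative of $\Theta$ brings down a factor of $\Lambda_p^{-2}$, and every line of $\mathcal M$ has at least one end on a $\Theta$. The only terms in (5.5) without such a factor have $m=1$ and all $\Theta$s undifferentiated. In these terms $\mathbb E\,\Theta(x_1)\cdots\Theta(x_n)=1+O(\Lambda_p^{-2})$, uniformly in the positions. Therefore

$$S_n=\check S_n+O(\Lambda_p^{-2})\,. \tag{6.11}$$

This holds for all vertices and their momentum derivatives, uniformly on compact sets of $\phi$, $p$ and $\Lambda>0$.

The vertices of $s_0S+\frac12(S,S)$ involve only finite sums, and integrals over bounded momenta. By (6.11) they are also $O(\Lambda_p^{-2})$ at each order, so the QME is recovered in the limit. This completes the proof of C.

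### 6.3 Comparison with earlier work

The use of wrong-sign amplitudes to obtain relevant interactions, the space $\mathfrak L$ and the limit $\Lambda_p\to\infty$ are due to Morris [2,3]. The $k=0$ factor of $\Theta$ in case $\varphi$ is the example $e^{-\varphi^2/\Lambda_p^2}$ of ref. [3].

Our trajectories in $\mathfrak L$ are not those of refs. [5,6] continued to higher order. There, the action is expanded over eigenoperators that are polynomial in the derivatives of $\varphi$, and the irrelevant couplings are tuned one by one. Expanding $\Theta$ in that way would produce irrelevant terms with untuned couplings. It is their sum that vanishes in the ultraviolet. We have verified the quantisation condition, and the approach to the fixed point, directly on the full action. We do not settle whether the narrower prescription of refs. [5,6] can be continued beyond second order.

Non-polynomial relevant interactions were proposed for ordinary scalar fields by Halpern and Huang [13]. Those grow rapidly at large field, and the linearised analysis cannot be trusted for them [14]. Here $\Theta$ is bounded and decays, and we have controlled the non-linear terms at every order.

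The other tools are familiar. Position dependent couplings are basic to causal perturbation theory [15]. Promoting couplings to a topological sector of fields in the antifield formalism has been studied in ref. [16]. The closed Gaussian form (5.2) follows the construction of Mathai and Quillen [17].

## 7 Discussion

Ref. [3] asked how many free parameters survive in the renormalized theory. Ref. [6] raised the possibility that there are infinitely many. For the trajectories considered here, this is so to all orders. Results B and C apply to every standard solution, so requiring that the trajectory leave the Gaussian fixed point places no relation on the couplings of the effective field theory. For example, the coefficient of the cube of the Weyl tensor remains arbitrary. Any restriction would have to come from a narrower class of interactions, or from effects that are non-perturbative in $\kappa$.

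Nor does the construction soften scattering at high energies. By (6.5), the amplitudes are the usual ones. This is consistent with (5.13), because the flow towards the infrared is a backward heat equation in the wrong-sign amplitudes, and so can amplify a very small action. In gravity, closeness to the Gaussian fixed point therefore need not imply weak physical coupling.

The series in $\kappa$ is formal, and our constants depend on the order. In case $\varphi$ we have also not studied the limit $\Lambda\to0$ at finite $\Lambda_p$. What we have shown is that the flow is regular at every positive $\Lambda$ under the condition in C, and that it becomes the standard flow as $\Lambda_p\to\infty$.

## 8 Conclusions

The conflict found in ref. [3] between relevant interactions and diffeomorphism invariance depends on which wrong-sign amplitude is damped. Damping in $\varphi$ breaks BRST invariance, and we have shown that a boundary limit restores it at every order in $\kappa$. Damping in the linearised scalar curvature leaves it intact. At first order this gives the Einstein vertex a local representative made only of relevant eigenoperators. At all orders, formula (5.3) turns any solution of the effective field theory into a renormalized trajectory that leaves the Gaussian fixed point, obeys the QME at every scale, and has the same physical amplitudes.
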